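\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\FS}{finitely Suslinian}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Finitely Suslinian models via medians]
{Finitely Suslinian models via medians, with applications to Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A planar compactum is \textbf{unshielded} if each of its points is a limit of points of its unbounded complementary domain. A compactum is \textbf{\FS{}} if in any sequence of pairwise disjoint subcontinua the diameters tend to zero. Blokh, Curry and Oversteegen proved that every unshielded compactum has a finest monotone map onto a \FS{} compactum. We give an elementary proof whose only tool from plane topology is the winding number. The key step is to take the median of three branches of $\arg\frac{z-a}{z-b}$.

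We also give short proofs of their two applications: the model is compatible with branched coverings, and for a polynomial Julia set it can be found one component at a time.
\end{abstract}

\maketitle

\section{Introduction}

Non-empty compact metric spaces will be called \textbf{compacta}, and the connected ones \textbf{continua}. A compactum is \textbf{non-degenerate} if some component has more than one point. All maps are continuous. A map of one compactum onto another is \textbf{monotone} if its fibers are connected or, equivalently, if the preimage of each continuum is a continuum. It is \textbf{finitely monotone} if the preimage of each continuum has finitely many components.

For a compactum $X\subset\C$, let $U_\infty(X)$ be the unbounded component of $\C\sm X$. If $X=\partial U_\infty(X)$, then $X$ is called \textbf{unshielded}. Polynomial Julia sets are the main examples, and one studies them by means of tame monotone quotients. Kiwi \cite{kiw04} constructed such quotients for polynomials with no irrationally neutral cycles. Blokh, Curry and Oversteegen \cite{bco11} then found a finest locally connected monotone quotient for every unshielded continuum. In \cite{bco13} they treated disconnected sets, using the following notions.

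\begin{defn}[Finest model]
A compactum is \textbf{\FS{}} if for no $\e>0$ does it contain infinitely many pairwise disjoint continua of diameter at least $\e$. A monotone map $m$ of $X$ onto a \FS{} compactum is a \textbf{finest \FS{} monotone model} of $X$ if every monotone map $\ph$ of $X$ onto a \FS{} compactum has the form $\ph=h\circ m$ for some map $h$.
\end{defn}

Two such models factor through each other, so the model is unique up to a homeomorphism. Our main aim is a simpler proof that it exists.

\begin{thm}[{\cite[Theorem 4]{bco13}}]\label{thm:main}
If $X\subset\C$ is an unshielded compactum, then a finest \FS{} monotone model $m_X:X\to X_{FS}$ exists.
\end{thm}

As in \cite{bco13}, the model is obtained by collapsing the limits of sequences of disjoint continua. This construction is formal. The substance of the theorem is that \emph{every} monotone map onto a \FS{} compactum collapses these limits, which fails for general planar compacta \cite[Example 14]{bco13}.

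In \cite{bco13} this is deduced from a lemma saying that $X$ contains no five continua arranged like the letter $\theta$. To prove that lemma, the authors collapse two topological hulls, recognize the quotient as a plane by Moore's decomposition theorem, and apply a separation theorem of Janiszewski type. To apply it, they distinguish two cases and use the local connectivity of \FS{} continua. The later work of Loridant, Luo and Yang \cite{lly19}, extended to surfaces in \cite{ltyz26}, produces a related model for all planar compacta. It rests on a longer analysis of the components that cross an annulus, and it too uses Moore's theorem to identify that model with the one above.

We replace both steps. The $\theta$-lemma follows from the observation that three continuous branches of an argument can be merged into one by taking their median. It is then applied by a single pigeonhole argument in two metric balls. We need neither Moore's theorem, nor any form of the Jordan or Janiszewski theorems, nor local connectivity. Studying plane sets through branches of the argument is an old method, associated with Borsuk and Eilenberg \cite{eil36}, but we have not seen the median used in this way.

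For completeness we also prove the two dynamical theorems of \cite{bco13}. Branched coverings have finite degree, and $X$ is \textbf{fully invariant} under $f$ if $f^{-1}(X)=X=f(X)$.

\begin{thm}[{\cite[Theorem 5]{bco13}}]\label{thm:cover}
Let an unshielded compactum $X$ be fully invariant under a branched covering $f:\C\to\C$. Then, for a suitable embedding of $X_{FS}$ in $\C$, the map $m_X$ extends to a monotone map $M_X:\C\to\C$, and $M_X\circ f=g\circ M_X$ for a branched covering $g:\C\to\C$.
\end{thm}

\begin{thm}[{\cite[Theorem 6]{bco13}}]\label{thm:julia}
Let $J$ be the Julia set of a polynomial $P$ of degree at least two. On each component $Z$ of $J$, the map $m_J$ has the same fibers as $m_Z$. Moreover:
\begin{enumerate}
\item $J_{FS}$ is non-degenerate exactly when $Z_{FS}$ is non-degenerate for some periodic component $Z$;
\item $J$ is \FS{} exactly when each of its periodic components is locally connected.
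\end{enumerate}
\end{thm}

For Theorem~\ref{thm:cover} we use the theorems of Moore and Sto\"ilow, as does \cite{bco13}, but no transfinite induction. For Theorem~\ref{thm:julia} we use, again as in \cite{bco13}, the deep fact that wandering components of $J$ are points \cite{ks09,qy09}. We do not need straightening, impressions, the accessibility theorem of Levin and Przytycki, or the results of \cite{bco11}. None of these theorems enters the proof of Theorem~\ref{thm:main}, which consists of Section~\ref{sec:lemmas} and Subsection~\ref{sub:exist}.

\section{Topological Lemmas}\label{sec:lemmas}

Limits of compact sets are taken in the Hausdorff metric. An equivalence relation on $X$ is \textbf{closed} if it is a closed subset of $X\times X$. We use three textbook facts \cite[Chapter IV, Theorems 5.6 and 3.10, Lemma 13.2]{nad92}.

\begin{itemize}
\item[(F1)] In a compactum, every sequence of continua has a subsequence converging to a continuum. If $C_n\to C$ and $\ph$ is a map, then $\ph(C_n)\to\ph(C)$.
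\item[(F2)] If $F$ is a proper closed subset of a continuum $Q$, then every component of $F$ meets the boundary of $F$ in $Q$.
\item[(F3)] The quotient of a compactum by a closed equivalence relation is a compactum. The components of the classes are again the classes of a closed equivalence relation.
\end{itemize}

Given distinct points $a,b\in\C$, put $q(z)=(z-a)/(z-b)$. An \textbf{argument} on an open set $G\subset\C\sm\{a,b\}$ is a continuous function $\theta:G\to\mathbb R$ with $e^{i\theta}=q/|q|$. On a connected set, two arguments differ by a constant multiple of $2\pi$. The next lemma and its proof are classical (cf.\ \cite[Chapter 4, \S4.2]{ahl79}).

\begin{lem}\label{lem:arg}
If a continuum $K$ contains $a$ and $b$, then there is an argument on $\C\sm K$. If $A\ni a$ and $B\ni b$ are disjoint compact sets, then there is no argument on $\C\sm(A\cup B)$.
\end{lem}

\begin{proof}
An argument exists on $G$ if and only if the winding numbers $\ind(\gamma,a)$ and $\ind(\gamma,b)$ agree for every closed path $\gamma$ in $G$. If $\gamma$ misses $K$, then $\ind(\gamma,\cdot)$ is constant on $K$, which gives the first claim.

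For the second, take a grid of closed squares of diameter less than $\dist(A,B)$, with $a$ interior to one of them. Add up the oriented boundaries of the squares that meet $A$. Every edge that meets $A$ cancels. What remains is a sum of closed paths in $\C\sm(A\cup B)$ with total winding number $1$ about $a$ and $0$ about $b$.
\end{proof}

We now give the new proofs of the two key lemmas of \cite{bco13}.

\begin{lem}\label{lem:theta}
Let $A,B$ be disjoint continua in an unshielded compactum $X$. Then $X$ does not contain three pairwise disjoint continua each of which meets both $A$ and $B$.
\end{lem}

\begin{proof}
Suppose that $C_1,C_2,C_3$ are such continua. Pick $a\in A$ and $b\in B$, and put $G=\C\sm(A\cup B)$. As $A\cup C_i\cup B$ is a continuum, there is an argument $\theta_i$ on $G\sm C_i$. Adding multiples of $2\pi$, we arrange that $\theta_1=\theta_2=\theta_3$ on the connected set $U=U_\infty(X)$. On $G\sm(C_1\cup C_2\cup C_3)$ define
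\[
\theta=\operatorname{median}(\theta_1,\theta_2,\theta_3).
\]
This function is continuous and at each point equals one of the $\theta_i$, so it is an argument.

Let $z\in G\cap C_i$, let $j,k$ be the other two indices, and let $\Delta\subset G\sm(C_j\cup C_k)$ be an open disk about $z$. Since $X$ is unshielded, $\Delta$ meets $U$, and so $\theta_j=\theta_k$ on all of $\Delta$. When two of three numbers agree, their common value is the median. Hence $\theta=\theta_j=\theta_k$ on $\Delta\sm C_i$. Setting $\theta=\theta_j=\theta_k$ on $G\cap C_i$, for each $i$, therefore extends $\theta$ to an argument on $G$. This contradicts Lemma~\ref{lem:arg}.
\end{proof}

\begin{defn}[Limit continua \cite{bco13}]\label{def:rel}
A \textbf{limit continuum} of a compactum $X$ is the limit of a sequence of pairwise disjoint subcontinua of $X$. Call an equivalence relation on $X$ \textbf{admissible} if it is closed and each limit continuum lies in one class. The intersection of all admissible relations is admissible. We denote it by $\sim_X$, or simply by $\sim$.
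\end{defn}

\begin{lem}\label{lem:collapse}
A finitely monotone map $\ph$ of an unshielded compactum $X$ onto a \FS{} compactum $Y$ is constant on every limit continuum.
\end{lem}

\begin{proof}
Let pairwise disjoint continua $C_n\subset X$ converge to $C$, and suppose that $\ph(C)$ contains points $y_1,y_2$ at distance $5r>0$. For $k=1,2$, let $D_k$ be the closed ball of radius $2r$ about $y_k$. Since $Y$ is \FS{}, only finitely many components of $D_k$ have diameter at least $r$. The components of their preimages form a finite family $\A_k$ of continua in $X$.

For large $n$, the continuum $\ph(C_n)$ comes within $r$ of both $y_1$ and $y_2$, so it is not contained in $D_k$. By (F2), $\ph(C_n)\cap D_k$ contains a continuum of diameter at least $r$. Thus $C_n$ meets a member of $\A_1$ and a member of $\A_2$. By the pigeonhole principle, three of the $C_n$ meet the same $A\in\A_1$ and the same $B\in\A_2$. Since $D_1$ and $D_2$ are disjoint, so are $A$ and $B$, contrary to Lemma~\ref{lem:theta}.
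\end{proof}

\section{The Finest Map and Its Dynamical Applications}

\subsection{Existence of the finest map}\label{sub:exist}

What remains is the formal part of the argument, in which we follow \cite{bco13}. The next statement contains Theorem~\ref{thm:main}.

\begin{thm}\label{thm:strong}
Let $X$ be an unshielded compactum and let $m=m_X:X\to X_{FS}=X/{\sim}$ be the quotient map. Then $m$ is monotone, $X_{FS}$ is a \FS{} compactum, and every finitely monotone map $\ph$ of $X$ onto a \FS{} compactum factors through $m$.
\end{thm}

\begin{proof}
By (F3), $X_{FS}$ is a compactum, and the components of the $\sim$-classes define a closed relation. This relation is admissible because limit continua are connected. So it equals $\sim$, and $m$ is monotone.

Suppose that $Q_n\subset X_{FS}$ are infinitely many pairwise disjoint continua of diameter at least $\e>0$. By (F1), a subsequence of the disjoint continua $m^{-1}(Q_n)$ converges to a limit continuum $C$ with $\diam m(C)\ge\e$. But $m(C)$ is a point. Hence $X_{FS}$ is \FS{}.

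By Lemma~\ref{lem:collapse}, the relation $\ph(x)=\ph(x')$ is admissible, so it contains $\sim$. Thus $\ph=h\circ m$, and $h$ is continuous because $m$ is a quotient map.
\end{proof}

\subsection{Applications to branched coverings and Julia sets}

The \textbf{hull} of a continuum $D\subset\C$ is the non-separating continuum $T(D)=\C\sm U_\infty(D)$. In this subsection we use three classical theorems.

\begin{itemize}
\item (Moore \cite{moo25}) If a closed equivalence relation on the sphere has at least two classes, and all classes are non-separating continua, then the quotient is a sphere.
\item (Sto\"ilow \cite{sto56}) The branched coverings $\C\to\C$ are exactly the proper, open, finite-to-one maps.
\item (Whyburn \cite[Theorem 7.5, p.~148]{why42}) An open map of one compactum onto another sends each component of the preimage of a continuum $Q$ onto $Q$.
\end{itemize}
If $f$ is a branched covering of degree $d$, the last theorem applies to $f:f^{-1}(Q)\to Q$. So $f^{-1}(Q)$ has at most $d$ components, each mapped onto $Q$.

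\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Write $m=m_X$. By a class we mean a $\sim_X$-class.

\smallskip\noindent\textbf{Step 1.} \emph{The map $m$ extends to the plane.}

For a class $D$ we have $X\subset\ol{U_\infty(X)}\subset U_\infty(D)\cup D$, so $T(D)\cap X=D$. If $D'$ is another class, then $T(D')$ is connected, misses $D$, and contains $D'\subset U_\infty(D)$. Hence $T(D')$ misses $T(D)$.

The hulls of the classes and the remaining points thus partition the sphere. To see that the resulting relation is closed, let $z_n,w_n\in T(D_n)$ converge to $z,w$. We may assume that the classes $D_n$ converge, necessarily to a subset of a class $D$. If $z\in U_\infty(D)$, choose a closed connected unbounded set $R\subset U_\infty(D)$ with $z$ in its interior. For large $n$, the set $R$ contains $z_n$ and misses $D_n$, contrary to $z_n\in T(D_n)$. So $z\in T(D)$, and likewise $w\in T(D)$.

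Moore's theorem now gives a proper monotone quotient map $M=M_X:\C\to\C$ whose fibers are these hulls and points. As $M|_X$ has the same fibers as $m$, we may identify $M(X)$ with $X_{FS}$ and $M|_X$ with $m$.

\smallskip\noindent\textbf{Step 2.} \emph{The map $f$ sends each class onto a class.}

The map $m\circ f|_X$ is finitely monotone, so by Theorem~\ref{thm:strong} $f$ sends each class into a class. To obtain ``onto'' we lift the relation that generates $\sim$, a strategy also used for the model of \cite{lly19} in \cite{lyy22}. For $y,y'\in X$, write
\[
y\approx y' \quad\text{if}\quad m(f^{-1}(y))=m(f^{-1}(y')).
\]
Since $f$ is proper and open, $f^{-1}(y)$ depends continuously on $y$. So $\approx$ is closed.

Let $y,y'\in C=\lim C_n$, where the $C_n\subset X$ are pairwise disjoint continua, and let $f(x)=y$. By openness there are points $x_n\to x$ with $f(x_n)\in C_n$. The components of $f^{-1}(C_n)$ containing $x_n$ are pairwise disjoint and map onto $C_n$. A subsequence of them converges to a limit continuum that contains $x$ and maps onto $C$. Hence $x\sim x'$ for some $x'\in f^{-1}(y')$. By symmetry $y\approx y'$.

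Thus $\approx$ is admissible and contains $\sim$. In other words, if $f(x)\sim y'$, then $y'$ has a preimage in the class of $x$.

\smallskip\noindent\textbf{Step 3.} \emph{The map $f$ descends to a branched covering.}

Let $E$ be a class. By Step 2, $f^{-1}(E)$ is a finite union of classes $D_j$. The set $T(D_j)$ is compact and $T(D_j)\sm D_j$ is open, so $f(T(D_j))\cap U_\infty(E)$ is closed and open in $U_\infty(E)$. Being bounded, it is empty. On the other hand, $\C\sm\bigcup_j T(D_j)$ is connected, since it is the $M$-preimage of the complement of a finite set. Its $f$-image is unbounded and misses $E$, so it lies in $U_\infty(E)$. Hence the $T(D_j)$ are the components of $f^{-1}(T(E))$, and each maps onto $T(E)$.

It follows that $f$ maps every fiber of $M$ onto a fiber of $M$. So $g\circ M=M\circ f$ defines a map $g$, which is proper and finite-to-one because $f$ is. It is open because $M^{-1}(g(O))=f(M^{-1}(O))$ for every $O\subset\C$. By Sto\"ilow's theorem, $g$ is a branched covering.
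\end{proof}

Any subcontinuum $Z$ of an unshielded compactum is unshielded, so $m_Z$ is defined for each component of a polynomial Julia set. We record its known relation to local connectivity \cite{bo04,bco13}.

\begin{lem}\label{lem:lc}
For an unshielded continuum $Z$, the map $m_Z$ is also the finest monotone map of $Z$ onto a locally connected continuum. In particular, $Z$ is locally connected if and only if it is \FS{}.
\end{lem}

\begin{proof}
Let $D$ be the closed ball of radius $2r$ about a point $y$ of a \FS{} continuum. By (F2), only finitely many components of $D$ come within $r$ of $y$, so the one containing $y$ is a neighborhood of $y$. Hence \FS{} continua, and $Z_{FS}$ among them, are locally connected.

If $\ph$ maps $Z$ monotonically onto a locally connected continuum, repeat the proof of Lemma~\ref{lem:collapse} with disjoint closed connected neighborhoods $D_k$ of $y_k$ and with $\A_k=\{\ph^{-1}(D_k)\}$. It shows that $\ph$ collapses limit continua and so factors through $m_Z$. If $Z$ itself is locally connected, taking $\ph$ to be the identity shows that $m_Z$ is a homeomorphism.
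\end{proof}

Now let $J$ be the Julia set of $P$. By Whyburn's theorem, $P$ maps components of $J$ onto components, and at most $\deg P$ of them have the same image. We use the following theorem of Kozlovski and van Strien \cite{ks09} and Qiu and Yin \cite[Section 5]{qy09}:
\begin{equation}\label{eq:wander}
\text{every non-degenerate component of $J$ is eventually periodic.}\tag{$*$}
\end{equation}
The next lemma is due to Zeng \cite{zen25}. We derive it from \eqref{eq:wander} by an area argument in the Branner--Hubbard puzzle \cite{bh92}.

\begin{lem}\label{lem:null}
For each $\e>0$, only finitely many components of $J$ have diameter at least $\e$.
\end{lem}

\begin{proof}
Otherwise, distinct components $Z_i$ converge to a non-degenerate continuum lying in a component $Z$. After passing to a subsequence, the same is true of their images under any given iterate of $P$. By \eqref{eq:wander} we may thus assume that $Z$ is periodic and, replacing $P$ by an iterate, that $P(Z)=Z$. We may also assume that $Z_i\ne Z$ for all $i$.

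Take a round open disk $\Delta$ containing the filled Julia set $K$ and so large that $P^{-1}(\ol\Delta)\subset\Delta$. The finitely many components of $P^{-n}(\Delta)$ are the \textbf{pieces of level $n$}. They are simply connected and their boundaries miss $K$. The map $P$ sends a piece of level $n+1$ properly onto a piece of level $n$, with degree one more than the number of critical points in it, counted with multiplicity.

Let $V_n$ be the piece of level $n$ containing $Z$, so that $P(V_{n+1})=V_n$. The set $L=\bigcap V_n=\bigcap\ol{V_n}$ is a component of $K$ and hence a non-separating continuum. So $L\cap J=\partial L$ is connected and equals $Z$. Choose $N$ such that all $V_n$ with $n\ge N$ contain the same critical points. A \textbf{side piece} is a piece of level $n+1$ contained in $V_n\sm V_{n+1}$, where $n\ge N$. Side pieces are pairwise disjoint and contain no critical points. For large $i$, the component $Z_i$ lies in a side piece $W_i$, whose level tends to infinity with $i$. Since $\Delta$ has finite area, the area of $W_i$ tends to zero.

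For $n\ge N$, the maps $P:V_{n+1}\to V_n$ and $P:V_{n+2}\to V_{n+1}$ have the same degree, so $P$ sends $V_{n+1}\sm V_{n+2}$ into $V_n\sm V_{n+1}$. Thus $P$ maps each side piece of level $n+2$ conformally onto one of level $n+1$. Passing to a subsequence, we get a single side piece $W$ of level $N+1$ and conformal inverse branches $h_i:W\to W_i$ of iterates of $P$. Since
\[
\iint_W|h_i'|^2=\operatorname{area}(W_i)\to0,
\]
the mean value inequality gives $h_i'\to0$ locally uniformly on $W$. But $W\cap J$ is compact and $Z_i\subset h_i(W\cap J)$. Hence $\diam Z_i\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:julia}]
Let $\approx$ be the union of the relations $\sim_Z$ over all components $Z$ of $J$. The restriction of $\sim_J$ to $Z$ is admissible on $Z$, so $\sim_J$ contains $\approx$. For the converse, we check that $\approx$ is admissible on $J$. If pairs $x_n\approx y_n$ converge to distinct points $x,y$, then by Lemma~\ref{lem:null} infinitely many of the pairs lie in one component $Z$, and so $x\sim_Z y$. Likewise, if pairwise disjoint continua converge to a non-degenerate continuum $C$, then infinitely many of them lie in one component $Z$, and so $C$ lies in a $\sim_Z$-class. Thus $\approx$ equals $\sim_J$, which is the first assertion.

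(1) As $m_J$ is monotone, the components of $J_{FS}$ are the sets $m_J(Z)\cong Z_{FS}$. Suppose that $m_J(Z)$ is non-degenerate. By \eqref{eq:wander}, some $P^k(Z)$ is periodic. The set $m_J(P^k(Z))=g^k(m_J(Z))$ is non-degenerate because the map $g$ of Theorem~\ref{thm:cover} is finite-to-one. The converse is immediate.

(2) If $J$ is \FS{}, then its components are locally connected by Lemma~\ref{lem:lc}. Conversely, suppose that the periodic components are locally connected. By Lemma~\ref{lem:lc}, the classes in them are points. By \eqref{eq:wander} and Step 2 above, a non-degenerate class would be mapped to such a point by an iterate of $P$. This is impossible, since classes are connected and $P$ is finite-to-one. Hence $m_J$ is a homeomorphism and $J$ is \FS{}.
\end{proof}

\end{document}
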